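\documentclass[a4paper, 11pt, fleqn, leqno]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{subcaption}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}

\tikzset{vtx/.style={circle,draw,fill=white,inner sep=1.5pt},
  broken/.style={densely dashed}}

\title{Chordal Circular-arc Graphs: A Short Proof of the Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Cao and Krawczyk determined the minimal chordal graphs that are not circular-arc graphs, with an argument that spans three papers.
  We give a short proof of their theorem.
  We discard the maximal cliques that contain the clique side of a sun complement, order the others around a circle, and recover the lost edges by extending arcs into the gaps.
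  Besides textbook facts on chordal graphs, we use only Tucker's 1972 theorem on the consecutive-ones property, whose circular form leaves two configurations to examine.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our graphs are finite and have no loops or parallel edges.
We write $N(v)$ for the set of neighbors of a vertex~$v$, $N[v]$ for $N(v)\cup\{v\}$, and $G[U]$ for the subgraph of~$G$ induced by~$U$.
A vertex \emph{misses} another if the two are distinct and nonadjacent, and a set \emph{omits} the vertices that are not in it.
A vertex~$v$ is \emph{simplicial} if $N[v]$ is a clique.
A \emph{hole} is an induced cycle on four or more vertices, and a graph without holes is \emph{chordal}.

A \emph{circular-arc graph} is the intersection graph of a family of arcs on a circle.
For intervals on a line, the minimal forbidden induced subgraphs have been known since Lekkerkerker and Boland~\cite{lb}, but for arcs even the chordal ones took much longer.
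Bonomo et al.~\cite{bonomo} settled the claw-free chordal graphs, Francis et al.~\cite{francis} settled the chordal graphs of independence number at most four, and the general chordal case was posed in the survey~\cite{duran}.
It was solved by Cao and Krawczyk~\cite{ck3}, whose proof is the only earlier one we know of.
They rely on a PQ-tree analysis~\cite{ck2} of McConnell's flipping~\cite{mcconnell}, which supplies twenty annotated configurations, some of them infinite families.
They reduce these to eight and then undo the flipping in each, calling on a separate classification of split graphs~\cite{cdk1}.

\paragraph{The forbidden graphs.}
One operation gives a compact description of their list.
To \emph{break} a set of edges, delete them, and for each deleted edge~$xy$ add a new vertex, the \emph{brace} of~$xy$, that misses $x$ and~$y$ and is adjacent to all other vertices, old and new.
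One may think of the brace as a long arc whose complement ties $x$ to~$y$.

A \emph{ring} is obtained from a cycle $t_1\cdots t_m$, $m\ge 3$, by breaking at least one edge.
The cyclic sequence $t_1,\ldots,t_m$ is its \emph{rim}.
The ring is \emph{trivial} if it has only one brace and $m\le 4$.
A \emph{hub} of a ring is a further vertex that is adjacent to all braces and misses the whole rim.
The \emph{long claw} consists of three paths $z x_i y_i$, $i=1,2,3$, that share only~$z$, and the \emph{net} is a triangle with a pendant vertex at each corner.
Let $\mathcal F$ consist of the following chordal graphs (Figure~\ref{fig:list}).
\begin{enumerate}[(F1)]
\item The chordal graphs formed by a nontrivial ring and a hub. We call them \emph{wheels}.
\item The four graphs obtained from the long claw by breaking zero or more of the edges~$x_iy_i$. We call them \emph{tripods}.
\item The two graphs obtained from the net by adding a vertex that is either isolated or adjacent only to one pendant vertex.
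\item The two graphs obtained from the wheel with rim $t_1,\ldots,t_6$, broken edges $t_2t_3$ and~$t_5t_6$, and hub~$c$, by adding either the edge~$t_1t_4$, or both edges $ct_1$ and~$ct_4$.
\end{enumerate}

\begin{figure}[ht]
  \centering\small
  \begin{subfigure}[b]{.15\linewidth}\centering
    \begin{tikzpicture}[scale=.9]
      \foreach \i in {1,...,8} \node[vtx] (t\i) at ({45*\i}:1) {};
      \node[vtx] at (0,0) {};
      \draw[broken] (t1)--(t2)--(t3) (t5)--(t6);
      \draw (t3)--(t4)--(t5) (t6)--(t7)--(t8)--(t1);
    \end{tikzpicture}
    \caption{}
  \end{subfigure}
  \begin{subfigure}[b]{.15\linewidth}\centering
    \begin{tikzpicture}[scale=.9]
      \node[vtx] (z) at (0,0) {};
      \foreach \i in {1,2,3} {
        \node[vtx] (x\i) at ({120*\i-30}:.5) {};
        \node[vtx] (y\i) at ({120*\i-30}:1.25) {};
        \draw (z)--(x\i);
      }
      \draw (x1)--(y1);
      \draw[broken] (x2)--(y2) (x3)--(y3);
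    \end{tikzpicture}
    \caption{}
  \end{subfigure}
  \begin{subfigure}[b]{.15\linewidth}\centering
    \begin{tikzpicture}[scale=.9]
      \foreach \i in {1,2,3} {
        \node[vtx] (x\i) at ({120*\i-30}:.5) {};
        \node[vtx] (y\i) at ({120*\i-30}:1.2) {};
        \draw (y\i)--(x\i);
      }
      \draw (x1)--(x2)--(x3)--(x1);
      \node[vtx] at (.8,1.2) {};
    \end{tikzpicture}
    \caption{}
  \end{subfigure}
  \begin{subfigure}[b]{.15\linewidth}\centering
    \begin{tikzpicture}[scale=.9]
      \foreach \i in {1,2,3} {
        \node[vtx] (x\i) at ({120*\i-30}:.5) {};
        \node[vtx] (y\i) at ({120*\i-30}:1.2) {};
        \draw (y\i)--(x\i);
      }
      \node[vtx] (t) at (.8,1.2) {};
      \draw (x1)--(x2)--(x3)--(x1) (y1)--(t);
    \end{tikzpicture}
    \caption{}
  \end{subfigure}
  \begin{subfigure}[b]{.15\linewidth}\centering
    \begin{tikzpicture}[scale=.9]
      \foreach \i in {1,...,6} \node[vtx] (t\i) at ({60*\i+30}:1) {};
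      \node[vtx] at (.4,0) {};
      \draw[broken] (t2)--(t3) (t5)--(t6);
      \draw (t6)--(t1)--(t2) (t3)--(t4)--(t5) (t1)--(t4);
    \end{tikzpicture}
    \caption{}
  \end{subfigure}
  \begin{subfigure}[b]{.15\linewidth}\centering
    \begin{tikzpicture}[scale=.9]
      \foreach \i in {1,...,6} \node[vtx] (t\i) at ({60*\i+30}:1) {};
      \node[vtx] (c) at (0,0) {};
      \draw[broken] (t2)--(t3) (t5)--(t6);
      \draw (t6)--(t1)--(t2) (t3)--(t4)--(t5) (t1)--(c)--(t4);
    \end{tikzpicture}
    \caption{}
  \end{subfigure}
  \caption{(a) A wheel, (b) a tripod, (c, d) the graphs of (F3), and (e, f) the graphs of (F4).
    Dashed edges are broken, and their braces are not drawn.}
  \label{fig:list}
\end{figure}

This is precisely the list of~\cite{ck3}.
To see it, call the maximal paths formed by the unbroken edges of a rim its \emph{segments}.
A segment with one edge forms a hole with the braces of the two neighboring edges.
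If there is no such segment, then we can eliminate simplicial vertices one at a time: the hub, then the rim, starting from the ends of the broken edges, and last the braces.
Thus a ring, with or without a hub, is chordal if and only if \emph{every segment has at least three vertices}.

With all $k$ edges broken, the ring is $\overline{S_k}$, the complement of the $k$-sun, and the wheel is~$\overline{S_k^+}$.
Any other wheel has, around its rim, $a_0$ broken edges, then $a_1+1$ unbroken ones, then $a_2$ broken ones, and so on, with all $a_i\ge1$.
It is the graph $\otimes(a_0,\ldots,a_{2p-1})$: a run of $a$ broken edges gives the gadget~$D_a$, and the inner vertices of the segments give the paths.
The trivial rings correspond to the excluded sequences $(1,1)$ and~$(1,2)$.
The tripods with zero, one, two, and three braces are the long claw, whipping top$^\star$, and graphs (d) and~(c) of \cite[Figure~8]{ck3}.
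Graphs (a) and~(e) of that figure form~(F3), and graphs (b) and~(f) form~(F4).

\paragraph{Our proof.}
We give a new proof of the following theorem.

\begin{theorem}[Cao and Krawczyk {\cite[Theorem 1.4]{ck3}}]\label{thm:main}
  A chordal graph is a circular-arc graph if and only if it has no induced subgraph in~$\mathcal F$.
\end{theorem}

Gavril~\cite{gavril} showed that a graph has a model in which the arcs of every clique share a point if and only if its maximal cliques have a circular order in which those containing any given vertex are consecutive.
By a result of Joeris et al.~\cite{joeris}, a chordal circular-arc graph fails this condition exactly when it contains some~$\overline{S_k}$, $k\ge3$.
We use neither result, but they suggest our main step: to discard the maximal cliques that contain the braces of an~$\overline{S_k}$.
If the remaining cliques cannot be ordered, then Tucker's theorem gives one of two configurations among them.
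Choosing suitable vertices from their cliques turns both configurations into members of~$\mathcal F$ (Section~\ref{sec:configurations}).
We then show that the ends of an edge not covered by a remaining clique lie in neighboring cliques, so that their arcs can meet in the gap (Section~\ref{sec:proof}).
Split graphs and disconnected graphs need no separate treatment, and no result of \cite{cdk1,ck2,ck3} is used.
The appendix shows in addition that every member of~$\mathcal F$ is minimal.

Several ingredients have precedents.
Lindzey and McConnell~\cite{lindzey} pass from Tucker submatrices of a clique matrix to forbidden subgraphs in the case of interval graphs.
Braces reflect McConnell's flipping, and Cao and Krawczyk already obtain both infinite families from holes of the flipped graph.
We also borrow their word ``witness,'' for a related notion.
Our proof of necessity extends the blocking quadruple argument of~\cite{francis}.

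\section{Circular arrangements of cliques}\label{sec:pre}

In this section $G$ is a chordal graph.
Throughout the paper, indices of a cyclic sequence are read cyclically.

\begin{proposition}[folklore]\label{prop:chordal}
  The following hold in~$G$.
  \begin{enumerate}[(i)]
  \item Two adjacent vertices outside a clique~$K$ have nested neighborhoods in~$K$.
  \item The ends of an edge of a cycle have a common neighbor on this cycle.
  \item If some vertex misses both ends of an edge~$uv$, then so does some simplicial vertex.
  \end{enumerate}
\end{proposition}
\begin{proof}
  A failure of~(i) gives a hole of length four.
  For~(ii), take a shortest cycle through the edge among the vertices of the given cycle.
  For~(iii), let $C$ be a component of $G-(N[u]\cup N[v])$, and let $K$ be the set of its neighbors outside~$C$.
  Then $K$ is a clique: shortest paths between two nonadjacent vertices of~$K$, one through~$C$ and one through~$\{u,v\}$, would form a hole.
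  A chordal graph is complete or has two nonadjacent simplicial vertices~\cite{dirac}.
  Hence $G[C\cup K]$ has a simplicial vertex in~$C$, and it is simplicial in~$G$.
\end{proof}

The next observation lets a single vertex stand in for a maximal clique.

\begin{lemma}[folklore]\label{lem:witness}
  Let $Q$ be a maximal clique and $R$ a set of vertices.
  Suppose that $R\setminus Q$ is nonempty and connected, and contains a neighbor of every vertex of~$R\cap Q$.
  Then there is a vertex $w\in Q\setminus R$ with $N(w)\cap R=Q\cap R$.
\end{lemma}
\begin{proof}
  Choose $x\in R\setminus Q$ with the most neighbors in~$Q$, and let $w\in Q$ miss~$x$.
  It suffices to show that $w$ has no neighbor in~$R\setminus Q$.
  Otherwise, take an induced path $x\cdots yw$ with all vertices but~$w$ in~$R\setminus Q$.
  Each vertex of $N(x)\cap Q$ is adjacent to both ends of this path, hence to all of it, as there is no hole.
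  Then $y$ has more neighbors in~$Q$ than $x$ does.
\end{proof}

We call $w$ a \emph{witness of~$Q$ for~$R$}.
In particular, a witness exists if $R$ is connected and disjoint from~$Q$, or if $Q$ omits a vertex of~$R$ that is adjacent to the rest of~$R$.

A \emph{circular arrangement} of a family of cliques is a circular order of it in which, for every vertex, the cliques containing this vertex are consecutive.
The cliques omitting the vertex are then consecutive as well.
An arrangement can yield a model even when it does not cover all edges.

\begin{lemma}\label{lem:model}
  Suppose that some cliques of~$G$ have a circular arrangement such that every vertex lies in one of them, and the ends of every edge lie in the same clique or in two neighboring cliques.
  Then $G$ is a circular-arc graph.
\end{lemma}
\begin{proof}
  Place the cliques on a circle in the given order.
  Give each vertex the arc from the first to the last clique containing it, or the whole circle if it is in all of them.
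  So far, only arcs of adjacent vertices meet.
  Consider a gap between neighboring cliques $Q$ and~$Q'$.
  By Proposition~\ref{prop:chordal}(i), we can write $Q'\setminus Q=\{y_1,\ldots,y_n\}$ so that each $x\in Q\setminus Q'$ is adjacent to~$y_j$ exactly when $j\le d(x)$, for some $d(x)\in\{0,\ldots,n\}$.
  Identify the gap with $[0,n+1]$, with $Q$ at~$0$.
  Extend the arc of each such~$x$ over $[0,d(x)]$, and that of~$y_j$ over $[j,n+1]$.
  Now two vertices of $Q\cup Q'$ are adjacent if and only if their arcs meet.
  Doing this in every gap gives a model of~$G$.
\end{proof}

A vertex \emph{separates} two families of cliques if it is in all cliques of one family and in no clique of the other, in either order.

\begin{theorem}[Tucker~\cite{tucker71,tucker72}; see Safe~{\cite[Section 3.1]{safe}}]\label{thm:tucker}
  A family of cliques that has no circular arrangement contains one of the following configurations.
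  \begin{enumerate}[(I)]
  \item Cliques $Q,Q_1,\ldots,Q_k$, where $k\ge3$, with vertices $v_1,\ldots,v_k$ such that $v_i$ separates $\{Q_{i-1},Q_i\}$ from the other $k-1$ cliques. Here $Q_0=Q_k$.
  \item Cliques $A_1,A_2,A_3,B_1,B_2,B_3$, with vertices $z,v_1,v_2,v_3$ such that $z$ is in every~$A_i$ and in no~$B_i$, and $v_i$ separates $\{A_i,B_i\}$ from the other four cliques.
  \end{enumerate}
\end{theorem}

The theorem holds for arbitrary families of sets, and it is read off from Tucker's five matrices as follows.
Form the incidence matrix, with a row for each vertex, and complement rows to make one column zero.
The result lacks the consecutive-ones property, so it contains one of $M_{\rm I},\ldots,M_{\rm V}$, which we take as displayed in \cite[Figure~1]{safe}.
Append the zero column to $M_{\rm I}$, $M_{\rm II}$, and~$M_{\rm V}$.
Then complement the last two rows of~$M_{\rm II}$, the last row of~$M_{\rm III}$, and the second row of~$M_{\rm V}$.
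The first three matrices now give~(I), and the last two give~(II).

\section{Forbidden configurations}\label{sec:configurations}

In this section $G$ is a chordal graph with no induced subgraph in~$\mathcal F$, and rings are induced subgraphs of~$G$.
In particular, no nontrivial ring has a hub.

\begin{definition}[Cores and points]
  A clique $\{v_1,\ldots,v_k\}$, $k\ge3$, is a \emph{core} if there are vertices $w_1,\ldots,w_k$ such that $w_i$ misses $v_i$ and~$v_{i+1}$ and is adjacent to every other~$v_j$.
  A \emph{point} is a maximal clique that contains no core.
\end{definition}

The vertices~$w_i$ are pairwise nonadjacent by Proposition~\ref{prop:chordal}(i).
So they are the rim of a nontrivial ring with all edges broken, and the core is its set of braces.
For example, a triangle is a core when each of its vertices has a \emph{private neighbor}, one that misses the other two.

We show that the points contain neither configuration of Theorem~\ref{thm:tucker}.
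This needs two lemmas on rings.

\begin{lemma}\label{lem:dominate}
  No vertex misses all vertices of a core.
\end{lemma}
\begin{proof}
  Use the notation of the definition, and suppose that $t$ misses $v_1,\ldots,v_k$.
  It is adjacent to at most one~$w_i$, because a shortest path through the core between two such neighbors would form a hole with~$t$.
  If $k=3$, we have a graph of~(F3).
  If $k\ge4$, we may assume that $t$ misses $w_1$, $w_2$, and~$w_3$.
  Then $t,w_1,v_3,v_2,w_3$ is the rim of a ring with braces $v_1$ and~$v_4$, and $w_2$ is a hub.
\end{proof}

The second lemma says that a point cannot take the place of a hub.

\begin{lemma}\label{lem:ring}
  If a point~$Q$ contains all braces of a ring and omits its whole rim, then the ring is trivial.
\end{lemma}
\begin{proof}
  Take a counterexample with the fewest unbroken edges, and let $t_1,\ldots,t_m$ be its rim.
  It has a segment because $Q$ contains no core.
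  For each segment~$P$, let $c_P$ be a witness of~$Q$ for~$P$.
  It misses at least three vertices of the rim, so it is not a brace, and hence it is adjacent to all braces.
  We claim that
  \begin{equation}\label{eq:run}
    \parbox{.85\linewidth}{every maximal run $t_i,\ldots,t_j$ of neighbors of~$c_P$ on the rim consists of one or two inner vertices of a segment.}
  \end{equation}
  The run avoids~$P$, so $t_{i-1}$ misses~$t_{j+1}$.
  Thus $t_{i-1},\ldots,t_{j+1}$ is the rim of a ring, in which $c_P$ is the brace of~$t_{j+1}t_{i-1}$ and the other braces are inherited.
  This ring has lost the edges of~$P$, so it is trivial.
  In other words, $t_{i-1}\cdots t_{j+1}$ is a path of~$G$ on at most four vertices, which proves~\eqref{eq:run}.

  Fix a segment~$P$ and let $c=c_P$.
  Since $c$ is not a hub, it has a run of neighbors, which lies in another segment~$P'$; hence $m\ge 6$.
  Let $c'=c_{P'}$, and note that $cc'$ is an edge.
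  If the run is $t_i,t_{i+1}$, then $\{c,t_i,t_{i+1}\}$ is a core, with private neighbors $c'$, $t_{i-1}$, and~$t_{i+2}$.
  The vertices of~$P$ miss it, contradicting Lemma~\ref{lem:dominate}.

  So the run is a single vertex~$t_i$.
  Both $c$ and~$c'$ miss~$t_{i+2}$.
  If $t_{i+1}t_{i+2}$ is broken, this follows from~\eqref{eq:run}.
  Otherwise, it holds because $t_{i+2}$ is on~$P'$ and $ct_it_{i+1}t_{i+2}$ is not a hole.
  Likewise, both miss~$t_{i-2}$.
  The three legs $t_icc'$, $t_it_{i+1}t_{i+2}$, and $t_it_{i-1}t_{i-2}$, with the braces of their broken edges, now induce a tripod.
\end{proof}

\begin{lemma}\label{lem:I}
  The points do not contain Configuration~(I).
\end{lemma}
\begin{proof}
  Suppose that they do.
  Let $R=\{v_1,\ldots,v_k\}$, $L=R\cap Q$, and $S=R\setminus Q$, so that
  \[
    Q_i\cap R=L\mathbin{\triangle}\{v_i,v_{i+1}\},\qquad i=1,\ldots,k.
  \]
  If $k=3$, then each~$v_i$ lies in two of the four points.
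  These three pairs intersect pairwise, so they form a triangle or a star.
  Thus some point contains none or all of~$R$.
  Any of the four points can serve as~$Q$, so we may assume that $L=\emptyset$ or $L=R$ when $k=3$.

  \medskip\noindent\emph{Case 1: $L=\emptyset$.}
  Then $v_1\cdots v_k$ is a cycle, possibly with chords.
  Let $c$ and~$w_i$ be witnesses of $Q$ and~$Q_i$ for~$R$.
  Thus $c$ misses all of~$R$, and $N(w_i)\cap R=\{v_i,v_{i+1}\}$.
  The vertex $w_{i-1}$ misses~$w_i$; otherwise, they form a cycle with $R\setminus\{v_i\}$ that violates Proposition~\ref{prop:chordal}(ii).
  Also $c$ misses~$w_i$; otherwise, $\{w_i,v_i,v_{i+1}\}$ is a core in~$Q_i$, with private neighbors $c$, $w_{i-1}$, and~$w_{i+1}$.

  Let $P$ be a shortest path from $N(v_2)\setminus N[v_1]$ to $N(v_1)\setminus N[v_2]$ all of whose vertices miss $c$ and~$w_1$.
  It exists because $w_2v_3\cdots v_kw_k$ is such a path.
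  By minimality, $P$ is induced, and each inner vertex is adjacent to both or neither of $v_1$ and~$v_2$.
  It is adjacent to both, by Proposition~\ref{prop:chordal}(ii) applied to the cycle formed by $P$, $v_1$, and~$v_2$.
  So $P$ and~$c$ form the rim of a ring with braces $v_1$ and~$v_2$, and $w_1$ is a hub, a contradiction.

  \medskip\noindent\emph{Case 2: $L\ne\emptyset$.}
  Every vertex of~$L$ is adjacent to the rest of~$R$: it shares $Q$ with the vertices of~$L$, and $Q_{j-1}$ or~$Q_j$ with each $v_j\in S$.
  Hence, for every~$i$ such that $v_i$ or~$v_{i+1}$ is in~$L$, there is a witness~$w_i$ of~$Q_i$ for~$R$.
  These witnesses are distinct, and none is in~$Q$, because each misses a vertex of~$L$.
  If $L=R$, they show that $R$ is a core in~$Q$.
  So $S\ne\emptyset$, and $k\ge4$.

  Let $T$ consist of $S$ and the witnesses, in the cyclic order inherited from $v_1,w_1,\ldots,v_k,w_k$.
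  Each $v_i\in L$ misses $w_{i-1}$ and~$w_i$ and no other vertex of~$T$.
  Obtain $H$ from $G[T]$ by adding the edge $w_{i-1}w_i$, if it is absent, for every $v_i\in L$.
  The cyclic order is a Hamiltonian cycle of~$H$.
  No chord of it is incident to a witness: the neighbors of~$w_i$ in~$S$ are among $v_i$ and~$v_{i+1}$, and two adjacent witnesses miss a common vertex of~$L$ by Proposition~\ref{prop:chordal}(i).

  Consider any maximal run of vertices of~$L$, say $v_1,\ldots,v_r$, and let $C$ be a shortest cycle of~$H$ through~$w_0$.
  It is induced, and it passes through $v_0,w_0,\ldots,w_r,v_{r+1}$.
  Thus $|C|\ge r+3$, unless $v_0=v_{r+1}$, in which case $|C|=k+1\ge5$.
  Since $C$ is not a hole of~$G$, it uses an added edge, so it is the rim of a ring with braces in~$L$.
  Lemma~\ref{lem:ring} gives $|C|=4$.
  Therefore $r=1$, the edge $v_0v_2$ is in~$G$, and $w_0$ misses~$w_1$.

  As this holds for every run, cyclically consecutive vertices of~$S$ are adjacent, and $G[T]$ is connected.
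  Let $c$ be a witness of~$Q$ for~$T$.
  It is not in~$L$, so it is adjacent to all of~$L$.
  If $|S|\le2$, then $k=4$ and $R$ alternates between $L$ and~$S$, and $T\cup L\cup\{c\}$ induces the first graph of~(F4).
  Otherwise, $S$ spans a cycle, and $v_0$ and~$v_2$ have a common neighbor $d\in S$ by Proposition~\ref{prop:chordal}(ii).
  Then $d$ is a hub of the ring with braces $v_0,v_1,v_2$ and rim $w_0,c,w_1$.
\end{proof}

\begin{lemma}\label{lem:II}
  The points do not contain Configuration~(II).
\end{lemma}
\begin{proof}
  Suppose that they do, and let $R=\{z,v_1,v_2,v_3\}$.
  Call $v_i$ \emph{small} if it is in $A_i$ and~$B_i$, and \emph{large} if it is in the other four cliques.
  The vertex~$z$ and each large vertex are adjacent to the rest of~$R$.
  Let $y_i$ be a witness of~$B_i$ for~$R$.
  Let $x_i$ be a witness of~$A_i$ for~$R$ if $v_i$ is large, and let $x_i=v_i$ otherwise.
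  The vertices $z,x_i,y_i$ are distinct, and $z$ is adjacent to every~$x_i$ and to no~$y_i$.
  A large~$v_i$ misses $x_i$ and~$y_i$ and is adjacent to the other five.
  Call leg~$i$ \emph{broken} if $x_i$ misses~$y_i$; then $v_i$ is large.

  We examine the edges between two legs.
  Let $\{i,j,\ell\}=\{1,2,3\}$.
  If $v_i$ and~$v_j$ are both large, there is no edge between $\{x_i,y_i\}$ and~$\{x_j,y_j\}$, by Proposition~\ref{prop:chordal}(i).
  In general, the following hold.
  \begin{itemize}
  \item \emph{$x_i$ misses~$y_j$.}
    If $v_i$ is small, this follows from the choice of~$y_j$.
    Otherwise, the edge would give the hole $x_iy_jv_iz$.
  \item \emph{$x_i$ misses~$x_j$.}
    If exactly one of $v_i$ and~$v_j$ is large, this follows from the choice of the witnesses.
    If both are small and adjacent, then $\{v_i,v_j,z\}$ is a core; its private neighbors are $y_i$, $y_j$, and a witness of~$A_\ell$ for this triangle.
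    But $y_\ell$ misses the core, contradicting Lemma~\ref{lem:dominate}.
  \item \emph{If $y_iy_j$ is an edge, then exactly one of the two legs is broken.}
    We have excluded that both are.
    If neither is, then $zx_iy_iy_jx_j$ is a hole.
  \end{itemize}
  Since $G$ contains no tripod, some $y_iy_j$ is an edge.
  Let it be $y_1y_2$, with leg~$1$ unbroken and leg~$2$ broken.
  Then $x_2,z,x_1,y_1,y_2$ is the rim of a nontrivial ring with brace~$v_2$.
  As $y_3$ is not a hub, it is adjacent to $y_1$ or~$y_2$, and to only one of them by the last item.
  It is adjacent to~$y_1$, because otherwise $y_1y_2y_3v_2$ is a hole.
  Hence leg~$3$ is broken.
  The ring with rim $z,x_2,y_2,y_1,y_3,x_3$ and braces $v_2$ and~$v_3$, together with~$x_1$, is the second graph of~(F4).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to account for the maximal cliques that are not points.

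\begin{lemma}\label{lem:gaps}
  Let $G$ be a chordal graph with no induced subgraph in~$\mathcal F$, and fix a circular arrangement of its points.
  Every vertex lies in a point, and the ends of every edge lie in the same point or in two neighboring points.
\end{lemma}
\begin{proof}
  It suffices to consider the vertices and edges of a maximal clique~$K$ that is not a point.
  Every point has a witness for~$K$.
  Consequently,
  \begin{equation}\label{eq:cover}
    \parbox{.85\linewidth}{if $u_1,\ldots,u_n\in K$ are distinct, $n\ge3$, and $Q_1,\ldots,Q_n$ are points such that $Q_i$ omits $u_i$ and~$u_{i+1}$ and no other~$u_j$, then $K\subseteq Q_1\cup\cdots\cup Q_n$.}
  \end{equation}
  Indeed, the witnesses of these points are the rim of a ring with braces $u_1,\ldots,u_n$, and an uncovered vertex of~$K$ would be a hub.

  Let $X=\{v_1,\ldots,v_k\}$ be a minimal core in~$K$, with rim $w_1,\ldots,w_k$.
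  Suppose that a vertex~$t$ misses two or more vertices of~$X$.
  By Lemma~\ref{lem:dominate}, it has a nonempty maximal run $v_{i+1},\ldots,v_{j-1}$ of neighbors in~$X$.
  Then $\{v_i,\ldots,v_j\}$ is a core, with rim $w_i,\ldots,w_{j-1},t$, so it is all of~$X$.
  Applying this to witnesses, we see that
  \begin{equation}\label{eq:two}
    \parbox{.85\linewidth}{a point that omits more than one vertex of~$X$ omits exactly two, and they are consecutive.}
  \end{equation}

  If $s$ is simplicial, then $N[s]$ is a point: the rim of a core in this clique would lie outside it, making $s$ a hub.
  So by Proposition~\ref{prop:chordal}(iii), for each~$i$ some point~$Q_i$ omits $v_i$ and~$v_{i+1}$.
  By \eqref{eq:cover} and~\eqref{eq:two}, the points $Q_1,\ldots,Q_k$ cover~$K$, however they are chosen.
  This proves the first assertion.
  The points omitting~$v_i$ are consecutive, and they include $Q_{i-1}$ and~$Q_i$ but no other~$Q_j$.
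  Hence $Q_1,\ldots,Q_k$ appear in this order around the circle, and all points between $Q_{i-1}$ and~$Q_i$ omit~$v_i$.

  Suppose that $a,b\in K$ lie neither in the same point nor in neighboring points.
  Choose each~$Q_i$ to omit both $a$ and~$b$ if possible.
  By symmetry, assume that $a$ lies in at most half of the chosen points.
  These are consecutive, say $Q_1,\ldots,Q_r$, and $1\le r\le\lfloor k/2\rfloor\le k-2$.

  Walk from $Q_1$ back toward~$Q_k$, and let $Q^-$ be the first point that omits~$a$.
  It omits~$v_1$, and it omits~$b$ because it is next to a point containing~$a$.
  It contains~$v_2$, since otherwise we would have preferred it to~$Q_1$.
  By~\eqref{eq:two}, it omits no vertex of~$X$ other than $v_1$ and possibly~$v_k$.
  In the same way, walking from $Q_r$ toward~$Q_{r+1}$ gives a point~$Q^+$ that omits $a$, $b$, and~$v_{r+1}$, and omits no vertex of~$X$ other than $v_{r+1}$ and possibly~$v_{r+2}$.
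  Note that $a\notin\{v_1,\ldots,v_{r+1}\}$, as $a$ is in all of $Q_1,\ldots,Q_r$.
  Since $r+2\le k$, we can apply~\eqref{eq:cover} to the vertices $a,v_1,\ldots,v_{r+1}$ and the points $Q^-,Q_1,\ldots,Q_r,Q^+$.
  But none of these points contains~$b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Sufficiency.
  Let $G$ be a chordal graph with no induced subgraph in~$\mathcal F$.
  Its points have a circular arrangement by Theorem~\ref{thm:tucker} and Lemmas \ref{lem:I} and~\ref{lem:II}.
  By Lemmas \ref{lem:gaps} and~\ref{lem:model}, $G$ is a circular-arc graph.

  Necessity.
  It suffices to show that no member of~$\mathcal F$ is a circular-arc graph.
  Say that two vertices $x$ and~$y$ of an independent set~$I$ are \emph{linked} if
  \begin{enumerate}[(a)]
  \item some path from $x$ to~$y$ contains no neighbor of any vertex of $I\setminus\{x,y\}$, or
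  \item some vertex~$v$ is adjacent to all of $I\setminus\{x,y\}$, and misses a vertex of~$N[x]$ and a vertex of~$N[y]$.
  \end{enumerate}
  In a circular-arc model, the arcs of~$I$ are disjoint, hence circularly ordered.
  Take the union of the arcs of the path in~(a), or the complement of the arc of~$v$ in~(b).
  This connected set meets the arcs of $x$ and~$y$ and does not contain any other arc of~$I$, so $x$ and~$y$ are consecutive in the order.
  Thus no vertex has three links, and a cycle of links passes through all of~$I$.
  Every member of~$\mathcal F$ violates one of these conditions.

  (F1) Let $I$ consist of the hub and the ends of the broken edges.
  If only one edge is broken, say~$t_mt_1$, then $m\ge5$, and we add~$t_3$.
  The rim contains at least three vertices of~$I$, and each is linked to the next, by a brace or along a segment.
  This cycle avoids the hub.

  (F2) In $I=\{z,y_1,y_2,y_3\}$, the vertex~$z$ is linked to each~$y_i$, by its leg or by the brace of that leg.

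  (F3) Let $y_i$ be the pendant vertex at the corner~$x_i$ of the net, and let $t$ be the added vertex.
  If $t$ is isolated, then $y_1,y_2,y_3$ are pairwise linked in $\{t,y_1,y_2,y_3\}$.
  If $t$ is adjacent to~$y_1$, then $x_1$ has three links in $\{x_1,t,y_2,y_3\}$.

  (F4) In $I=\{c,t_2,t_3,t_5,t_6\}$, the braces link $t_2$ to~$t_3$ and $t_5$ to~$t_6$.
  Moreover, $t_3$ is linked to~$t_5$ and $t_6$ to~$t_2$, by~(a) in the first graph, and by~(b) with $v=t_1$ and $v=t_4$ in the second.
  This cycle avoids~$c$.
\end{proof}

\appendix
\section{Appendix: minimality}

The following fact, also from~\cite{ck3}, is not needed for Theorem~\ref{thm:main}.
It shows that no graph can be dropped from the list.

\begin{proposition}
  For every $F\in\mathcal F$ and every vertex~$x$ of~$F$, the graph $F-x$ is a circular-arc graph.
\end{proposition}
\begin{proof}
  The graphs of~(F3) have seven vertices, and no member of~$\mathcal F$ has fewer, so Theorem~\ref{thm:main} applies.
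  For the others, we list cliques of non-brace vertices in circular order.
  Adding to each clique the braces of $F-x$ that are adjacent to all of it gives an arrangement as in Lemma~\ref{lem:model}.

  For a wheel, list the rim vertices one by one.
  If $x$ is on the rim, put the hub in its place; if $x$ is a brace, put the hub between the ends of its edge.
  There are at least three gaps, and each brace is omitted on both sides of at most one.
  So any two braces lie in the same or in neighboring cliques, and the other conditions are immediate.

  For a tripod, use $x_1,y_1,x_2,y_2,x_3,y_3$ if $x=z$.
  Otherwise, we may assume that $x$ is $x_3$, $y_3$, or their brace.
  Use $y_1,x_1,\{z,x_3\},x_2,y_2,y_3$, with $x$ removed.

  For~(F4), we may assume that $x$ is $t_1$, $t_2$, $c$, or the brace of~$t_2t_3$.
  If $x=t_1$, then the first graph becomes a wheel minus a vertex, and for the second we use $t_2,t_3,\{t_4,c\},t_5,t_6$.
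  Otherwise, use $\{t_1,t_2\},\{t_1,t_6\},\{t_4,t_5\},\{t_3,t_4\},\{c\}$ for both graphs, dropping the clique that contains~$x$, if any.
\end{proof}

\end{document}
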